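\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[a4paper,margin=3cm]{geometry}

\title{Elementary equivalence of lattices of real semi-algebraic sets
and the Schoenflies problem%
\thanks{Keywords: model theory, semi-algebraic set, lattice of closed
sets, elementary equivalence, PL manifold, Schoenflies
conjecture.\hfill\break MSC classes: 03C64, 06D20, 14P10, 57Q15, 57K40.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{theoremAlph}{Theorem}
\renewcommand{\thetheoremAlph}{\Alph{theoremAlph}}

\newenvironment{example}%
  {\refstepcounter{subsection}\medbreak\noindent{\bf Example \thesubsection\space}}%
  {\par\medbreak}
\newenvironment{proof}[1][Proof]%
  {\medbreak\noindent{\it #1:\space}}%
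  {\par\noindent\vrule height 5pt width 5pt depth 0pt\smallbreak}

\newcommand{\df}{\bf}
\newcommand{\RR}{\mathbf R}
\newcommand{\Lp}{L_{\rm pl}}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Int}{int}

\begin{document}

\maketitle

\begin{abstract}
  Let $X$ be a locally closed semi-algebraic set over a real closed
  field, and $L(X)$ the lattice of its closed semi-algebraic subsets.
  We classify these lattices up to elementary equivalence, in all
  dimensions. Each class is singled out by one sentence, and over
  countable fields elementarily equivalent lattices are isomorphic. The
  theory of $L(X)$ determines $X$ up to semi-algebraic homeomorphism in
  dimension at most $3$, and among closed PL manifolds of dimension
  other than $4$. For a closed connected $4$-manifold it determines
  exactly the smooth structure up to connected sum with an invertible
  homotopy sphere. As an application, the statement that the theory of
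  $L(X)$ always determines $X$ up to semi-algebraic homeomorphism is
  equivalent to the smooth Schoenflies conjecture in dimension $4$.
\end{abstract}

\section{Introduction}

How much of a real semi-algebraic set can be recovered from first-order
statements about its closed subsets? We prove that the whole
semi-algebraic homeomorphism type can, up to one possible ambiguity,
which is exactly the one left by the Schoenflies problem in dimension
$4$. We start with the origin of the question.

Given a semi-algebraic set $X$ over a real closed or a $p$-adically
closed field, let $L(X)$ be the lattice of its semi-algebraic subsets
which are closed in $X$. It is interpretable in the ring of continuous
semi-algebraic functions on $X$ \cite{DT}, and is the topological part
of that ring. In the $p$-adic case Darni\`ere \cite{Dar} classified these
lattices up to elementary equivalence. Their theories are decidable and
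are determined by a finite substructure. Over countable fields, $L(X)$
and $L(Y)$ are elementarily equivalent if and only if $X$ and $Y$ are
{\df pre-algebraically homeomorphic}: some homeomorphism between them
preserves semi-algebraic subsets in both directions. This relation is
much coarser than semi-algebraic homeomorphism. It does not even
distinguish the field from its valuation ring.

In the real case $L(\RR^n)$ is undecidable for $n\geq2$
\cite{Grz,Tre}, so no such finite description can be expected. Astier
\cite{Ast} showed that the theory of $L(X)$ is an invariant of a
triangulation of $X$. In the converse direction, Pratt-Hartmann and
Schoop \cite{PS} characterised finite configurations of polyhedral
regions of $3$-space, up to homeomorphism, by first-order formulas. From
dimension $4$ on, homeomorphic polyhedra need not be PL homeomorphic,
and we know of no earlier result saying which of these two types, if
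either, the lattice detects. A related rigidity theorem, for
homeomorphism groups of compact manifolds, is proved in \cite{KKN}.
\medskip

We now state the results. The first one is the real counterpart of the
classification in \cite{Dar}.

\begin{theoremAlph}\label{th:A}
  Let $X$ be a locally closed semi-algebraic set over a real closed
  field $R$. There is a sentence $\theta_X$ in the language of lattices
  such that, for every locally closed semi-algebraic set $Y$ over a real
  closed field $R'$, the following are equivalent.
  \begin{enumerate}
    \item $L(Y)\models\theta_X$.
    \item $L(X)\equiv L(Y)$.
    \item $L(X)$ and $L(Y)$ are back-and-forth equivalent.
  \end{enumerate}
  If $R$ and $R'$ are countable, they hold if and only if $X$ and $Y$
  are pre-algebraically homeomorphic.
\end{theoremAlph}

Theorems~\ref{th:recog} and \ref{th:formula} describe this equivalence
relation geometrically, in every dimension. Let us spell out the main
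cases. A closed connected orientable PL (equivalently, smooth)
$4$-manifold $\Sigma$ is {\df invertible} if $\Sigma\#\Sigma^*$ is the
standard sphere for some $\Sigma^*$. A compact semi-algebraic set is
called a PL manifold if its triangulations are.

\begin{theoremAlph}\label{th:B}
  Let $X$, $Y$ be locally closed semi-algebraic sets over $\RR$.
  \begin{enumerate}
    \item If $L(X)\equiv L(Y)$ then $X$ and $Y$ are homeomorphic.
    \item Assume that $\dim X\leq3$, or that $X$ and $Y$ are closed PL
      manifolds of dimension $\neq4$. Then $L(X)\equiv L(Y)$ if and only
      if $X$ and $Y$ are semi-algebraically homeomorphic.
    \item Assume that $X$ is a closed connected PL $4$-manifold. Then
      $L(X)\equiv L(Y)$ if and only if $Y$ is semi-algebraically
      homeomorphic to $X\#\Sigma$ for some invertible $\Sigma$.
  \end{enumerate}
\end{theoremAlph}

In particular first-order sentences about closed sets detect exotic
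smooth structures in dimension $4$, and exotic PL structures in higher
dimensions (Example~\ref{ex:exotic}).

The Schoenflies conjecture says that a smooth $3$-sphere in $S^4$ bounds
smooth balls on both sides \cite[Problem~4.32]{Kir}. It is equivalent to
its PL version, and to the statement that $S^4$ is the only invertible
manifold. To our knowledge it is open, and none of our results depends
on it.

\begin{theoremAlph}\label{th:C}
  The following are equivalent.
  \begin{enumerate}
    \item The Schoenflies conjecture holds in dimension $4$.
    \item Any two locally closed semi-algebraic sets over $\RR$, of any
      dimension, whose lattices are elementarily equivalent are
      semi-algebraically homeomorphic.
    \item Every compact semi-algebraic set $Y$ with $L(Y)\equiv
      L([0,1]^4)$ is semi-algebraically homeomorphic to $[0,1]^4$.
  \end{enumerate}
\end{theoremAlph}

The proofs take place among polyhedra and ``pre-linear''
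homeomorphisms, defined in Section~\ref{se:not}. We show in
Section~\ref{se:cones} that these maps can be coned, so that everything
depends on recognising balls. In Section~\ref{se:four} we prove that a
potential counterexample to the Schoenflies conjecture can be pushed
into any open subset of itself, where a back-and-forth construction
never meets it. This builds on Mazur's use of connected sums \cite{Maz}.
Section~\ref{se:res} combines this with the resolution of dual cells of
Cohen \cite{Coh}, and gives a pre-linear Schoenflies theorem which holds
in {\em every} dimension. That theorem makes balls first-order definable
(Section~\ref{se:def}), by means of a coding of finite relations in the
spirit of \cite{Grz,Tre}. The classification is obtained in
Section~\ref{se:class} and transferred to semi-algebraic sets in
Section~\ref{se:appli}. Sets which are not locally closed are not
treated here.

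\section{Notation and definitions}\label{se:not}

We let $k$ be the field of real algebraic numbers, $I=[0,1]$, $\Delta^d$
the standard simplex and $S^d=\partial\Delta^{d+1}$, with
$S^{-1}=\emptyset$. Manifolds are compact and may have a boundary. The
interior of a manifold $A$ is $\Int A=A\setminus\partial A$.

\subsection{Polyhedra and their lattices}

A {\df polyhedron} is a finite union of closed simplices of some $\RR^N$
with vertices in $k^N$. Triangulations and PL maps are also taken over
$k$, and $P\cong Q$ means that $P$ and $Q$ are PL homeomorphic. This
restriction makes our lattices countable and is otherwise harmless.
Indeed, once the combinatorial types of finitely many complexes and
simplicial maps are fixed, their existence in a given position is a
first-order statement on the coordinates of the vertices. So the
existence theorems of PL topology hold over $k$, by Tarski's theorem.

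We write $\Lp(P)$ for the lattice of subpolyhedra of $P$. Its atoms are
the {\df algebraic points} of $P$, those with coordinates in $k$. The
closure $A-B$ of $A\setminus B$ is the least $C\in\Lp(P)$ such that
$A\subseteq B\cup C$, hence is definable. The link of an algebraic point
$x$ is denoted $\Lk(x,P)$, and the cone over $P$ is denoted $cP$ (a
point if $P=\emptyset$).

\subsection{Pre-linear homeomorphisms}

A homeomorphism $h\colon P\to Q$ between polyhedra is {\df pre-linear}
if $h$ and $h^{-1}$ map subpolyhedra onto subpolyhedra. We write $P\sim
Q$ if there is one. Note that a bijection is pre-linear as soon as its
restrictions to finitely many subpolyhedra covering $P$ are pre-linear
homeomorphisms onto subpolyhedra.

A polyhedron $A$ is a {\df pre-ball} of dimension $d$ if
$A\sim\Delta^d$, and a {\df pre-sphere} of dimension $d$ if $A\sim S^d$.
It is a {\df pre-manifold} of dimension $d$ if the link of every
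algebraic point is a pre-ball or a pre-sphere of dimension $d-1$. Then
$A$ is a topological manifold and $\partial A$ is a subpolyhedron. The
algebraic points of $\partial A$ are those whose link is a pre-ball, and
for them $\Lk(x,\partial A)=\partial\Lk(x,A)$.

A {\df pre-cell decomposition} of $P$ is a finite family of pre-balls,
called its cells, whose interiors partition $P$ and whose boundaries are
unions of cells. Its {\df pattern} is the set of cells ordered by
inclusion. Triangulations are examples.

\subsection{Results from topology}

We use the following classical theorems.
\begin{description}
  \item[T1] \cite[Chapters~2--3]{RS} PL homeomorphisms between the
    boundaries of PL balls extend to the balls. Removing from $S^d$ the
    interior of one PL $d$-ball leaves a PL ball, and removing the
    interiors of two disjoint ones leaves $S^{d-1}\times I$. PL
    manifolds have collars, and the connected sum of connected oriented
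    PL manifolds is well defined.
  \item[T2] \cite{Moi} Homeomorphic PL manifolds of dimension $\leq3$
    are PL homeomorphic.
  \item[T3] \cite{Sma,KM,RS} For $d\geq5$, a closed PL $d$-manifold
    homotopy equivalent to $S^d$ is a PL sphere. Hence a contractible PL
    $d$-manifold bounded by a PL sphere is a PL ball.
  \item[T4] \cite{KM,HM} Every PL homotopy $4$-sphere bounds a
    contractible PL $5$-manifold.
  \item[T5] \cite{Br60,Br62} A topological $d$-manifold in $\RR^d$
    ($d\geq2$) whose boundary is homeomorphic to $S^{d-1}$ is
    homeomorphic to $\Delta^d$.
  \item[T6] \cite{RS,Cha} Let $E$ be a PL manifold with boundary
    $M\sqcup N$, where $\dim M\geq5$. If some homeomorphism $E\to
    M\times I$ maps $M$ onto $M\times\{0\}$, then $M\cong N$.
\end{description}
Here {\bf T5} combines the collaring and generalised Schoenflies
theorems, and {\bf T6} combines the $s$-cobordism theorem with the
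topological invariance of Whitehead torsion.

\section{Basic properties and cones}\label{se:cones}

\begin{lemma}\label{le:iso}
  Every isomorphism $\varphi\colon\Lp(P)\to\Lp(Q)$ is induced by a
  pre-linear homeomorphism.
\end{lemma}

\begin{proof}
  By compactness every proper filter of $\Lp(P)$ is contained in $\{A\mid
  x\in A\}$ for some $x\in P$. These filters are distinct and maximal,
  because a subpolyhedron missing $x$ is disjoint from some polyhedral
  neighbourhood of $x$. So $\varphi$ induces a bijection $h\colon P\to
  Q$ with $h(A)=\varphi(A)$ for every $A$. Every closed set is an
  intersection of subpolyhedra, hence $h$ is a homeomorphism.
\end{proof}

\begin{lemma}\label{le:link}
  The lattice $\Lp(\Lk(x,P))$ is uniformly interpretable in
  $(\Lp(P),x)$. In particular, if $h\colon P\to Q$ is pre-linear then
  $\Lk(x,P)\sim\Lk(h(x),Q)$.
\end{lemma}

\begin{proof}
  Near $x$, a subpolyhedron containing $x$ is the cone over a unique
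  subpolyhedron of the link. Two of them, $A$ and $B$, agree near $x$ if
  and only if $x\notin(A-B)\cup(B-A)$. The last statement follows by
  Lemma~\ref{le:iso}.
\end{proof}

So a polyhedron pre-linearly homeomorphic to a PL manifold is a
pre-manifold. By {\bf T2} and induction on the dimension we get:

\begin{corollary}\label{co:low}
  Pre-balls and pre-spheres of dimension $\leq3$ are PL balls and PL
  spheres. Pre-manifolds of dimension $\leq4$ are PL manifolds.
\end{corollary}

The radial extension of a pre-linear homeomorphism has no reason to be
pre-linear. We must also reparametrise the rays.

\begin{proposition}\label{pr:cone}
  Every pre-linear homeomorphism $h\colon P\to Q$ extends to a
  pre-linear homeomorphism $cP\to cQ$.
\end{proposition}

\begin{proof}
  We can assume $P\neq\emptyset$. We first construct a bijection
  $f\mapsto f'$ from the PL functions $P\to[1,\infty)$ to the PL
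  functions $Q\to[1,\infty)$, with $1'=1$, such that for all $f$, $g$
  and all $x\in P$
  \begin{equation}\label{eq:order}
    f(x)<g(x)\iff f'(h(x))<g'(h(x)).
  \end{equation}
  Both sets are countable, so we go back and forth. Suppose that
  $f_1=1,f_2,\dots,f_r$ and $f_1'=1,f'_2,\dots,f_r'$ satisfy
  (\ref{eq:order}), and let $f$ be given. Triangulate $Q$ so that each
  $f_i'$ is affine on the simplices and the polyhedra $h(\{f\leq
  f_i\})$, $h(\{f\geq f_i\})$ are subcomplexes. The sign of
  $(f-f_i)\circ h^{-1}$ is then constant on each open simplex. At the
  barycentre $b$ of each simplex choose $f'(b)\in k$ so that
  $f'(b)-f_i'(b)$ has this sign for every $i$, which is possible by
  (\ref{eq:order}). Extend $f'$ affinely over the barycentric
  subdivision.

  A point $y$ of an open simplex $\tau$ is a convex combination of
  barycentres of faces of $\tau$, with positive weight on that of
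  $\tau$. By continuity, the sign attached to a face is either zero or
  the sign attached to $\tau$. So $f'(y)-f_i'(y)$ has the sign attached
  to $\tau$, as required. The other direction is symmetric.

  Now place $P$ in $\RR^N\times\{1\}$ with the apex at $0$, and write
  $(x,u)$ for the point $x/u$ of $cP$, where $x\in P$ and $u\geq1$. Do
  the same for $Q$. For each $x\in P$ the map $f(x)\mapsto f'(h(x))$ is
  an increasing bijection between dense subsets of $[1,\infty)$. It
  extends to an increasing homeomorphism $\lambda_x$ of $[1,\infty)$.
  Put $H(0)=0$ and $H(x,u)=(h(x),\lambda_x(u))$. This is a bijection
  extending $h$.

  The sets $cA$ for $A\in\Lp(P)$, $\{u\leq f(x)\}$ and $\{u\geq
  f(x)\}\cup\{0\}$ are subpolyhedra of $cP$. They generate $\Lp(cP)$.
  Indeed every closed half-space is given by $\ell\leq0$, $\ell\leq1$ or
  $\ell\geq1$ with $\ell$ linear. With $f=\max(\ell|_P,1)$, their traces
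  on $cP$ are respectively
  \[
    c(P\cap\{\ell\leq0\}),\qquad \{u\geq f(x)\}\cup\{0\},\qquad
    c(P\cap\{\ell\geq1\})\cap\{u\leq f(x)\}.
  \]
  Since $H$ maps these generators onto those of $\Lp(cQ)$, it induces an
  isomorphism of lattices. Hence it is a pre-linear homeomorphism.
\end{proof}

Thus the cone over a pre-sphere or a pre-ball is a pre-ball. Since
$\Delta^d\cong c(\partial\Delta^d)$, every pre-linear homeomorphism
between the boundaries of two pre-balls extends to the pre-balls.

\begin{corollary}\label{co:cells}
  Every isomorphism between the patterns of pre-cell decompositions of
  $P$ and $Q$ is induced by a pre-linear homeomorphism $P\to Q$. If all
  the cells are PL balls, it is induced by a PL homeomorphism.
\end{corollary}

\begin{proof}
  The boundary of a cell is the union of the smaller cells. So the
  homeomorphism is built cell by cell, extending each time from the
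  boundary by Proposition~\ref{pr:cone}, or by {\bf T1}.
\end{proof}

\section{Dimensions four and five}\label{se:four}

A {\df Schoenflies ball} is a PL $4$-manifold $B$ which has a PL
embedding in $S^4$ and whose boundary is a PL $3$-sphere. By {\bf T5} it
is homeomorphic to $\Delta^4$. The PL Schoenflies conjecture says that
$B\cong\Delta^4$. We put $\widehat B=B\cup c(\partial B)$.

If $B\subseteq S^4$ then $B^*=S^4-B$ is a Schoenflies ball too (apply
{\bf T1} to the links), and $\widehat B\#\widehat{B^*}\cong S^4$ for the
orientations induced by $S^4$. So $\widehat B$ is invertible.
Conversely, removing the interior of a PL $4$-ball from an invertible
manifold leaves a Schoenflies ball. Invertible manifolds are therefore
homotopy spheres. They are clearly closed under connected sum and change
of orientation.

\begin{lemma}\label{le:shrink}
  Let $B$ be a Schoenflies ball and $D\subseteq\Int B$ a PL $4$-ball.
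  There is a Schoenflies ball $B_1\subseteq\Int D$ such that
  $B-B_1\cong S^3\times I$.
\end{lemma}

\begin{proof}
  Embed $B$ in the oriented sphere $S^4$ and choose a PL $4$-ball
  $D^*\subseteq\Int B^*$. By {\bf T1} there is an orientation preserving
  PL homeomorphism from $S^4-D^*$ onto $D$. Let $B_1$ be the image of
  $B$. Then $B-B_1$ is the union of $B-D$ and a copy of $B^*-D^*$, that
  is, the oriented connected sum of $B$ and $B^*$. This is
  $\widehat B\#\widehat{B^*}\cong S^4$ with the interiors of two
  disjoint balls removed, so {\bf T1} applies.
\end{proof}

We need a similar statement in dimension $5$, and treat both cases
together. A {\df plug} is a pair $(C,F)$ of one of the following kinds.
\begin{itemize}
  \item $C$ is a Schoenflies ball and $F=\partial C$.
  \item $C$ is a contractible PL $5$-manifold, $F\subseteq\partial C$ is
    a PL $4$-ball, and $\partial C-F$ is a Schoenflies ball.
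\end{itemize}
Its {\df back} is $C^b=\partial C-F$, which is empty in the first case.
The subpolyhedra $\emptyset$, $C^b$ and $C$ are called {\df trivial}. A
{\df subplug} of $(C,F)$ is a plug $(C_1,F_1)$ of the same dimension
such that
\[
  C_1\subseteq C\setminus F,\qquad C_1^b=C_1\cap C^b,\qquad
  F_1=C_1\cap(C-C_1),
\]
and such that some PL homeomorphism $F\times I\to C-C_1$ is the identity
on $F=F\times\{0\}$, maps $F\times\{1\}$ onto $F_1$, and maps $\partial
F\times I$ onto $C^b-C_1^b$.

\begin{lemma}\label{le:subplug}
  For every plug $(C,F)$ and every $A\in\Lp(C)$ there is a subplug
  $(C_1,F_1)$ in which $A\cap C_1$ is trivial.
\end{lemma}

\begin{proof}
  Triangulate $C$ so that $A$ and $F$ are subcomplexes. If $\dim C=4$,
  apply Lemma~\ref{le:shrink} to a ball $D$ inside an open $4$-simplex.

  Assume that $\dim C=5$. Take a $4$-simplex $\tau$ of $C^b$, and let
  $\tau'$ be the $5$-simplex having $\tau$ as a face. Choose a small
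  $5$-simplex $H$ with a facet $D$ in the interior of $\tau$ and the
  opposite vertex in the interior of $\tau'$. Then $A\cap H$ is
  $\emptyset$, $D$ or $H$. Moreover $C-H\cong C$, and $C-H$ meets $H$ in
  the $4$-ball $G=\partial H-D$. Lemma~\ref{le:shrink} gives a
  Schoenflies ball $B_1\subseteq\Int D$ with $C^b-B_1\cong S^3\times I$.
  Let $B_1^*=\partial H-B_1$.

  By {\bf T4}, $\widehat{B_1}$ and $\widehat{B_1^*}$ bound contractible
  PL manifolds $V$ and $V^*$. Glue these along the $4$-ball $c(\partial
  B_1)$. The result is a contractible PL manifold with boundary
  $B_1\cup B_1^*=\partial H$. By {\bf T3} it is a PL ball, so by
  {\bf T1} we can identify it with $H$, by the identity on the boundary.
  Under this identification put $C_1=V$ and $F_1=c(\partial B_1)$. This
  is a plug with back $B_1$, in which $A\cap C_1$ is trivial.

  Finally $C-C_1$ is the union of $C-H$ and $V^*$ along the ball $G$, so
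  it is a contractible PL manifold. Its boundary $F\cup(C^b-B_1)\cup
  F_1$ consists of two balls joined by a copy of $S^3\times I$. Hence it
  is a PL sphere, and $C-C_1$ is a PL ball by {\bf T3}. Extend the
  identity of $F$ to a PL homeomorphism $\partial F\times I\to C^b-B_1$,
  then over $F\times\{1\}$ and over $F\times I$ by {\bf T1}. This gives
  the required product structure.
\end{proof}

\begin{proposition}\label{pr:plug}
  If $(C,F)$ is a plug then $C$ is a pre-ball.
\end{proposition}

\begin{proof}
  The simplex of the same dimension underlies a plug $(C',F')$. Using
  Lemma~\ref{le:subplug} and countability, choose sequences of
  successive subplugs $(C_n,F_n)$ and $(C'_n,F'_n)$, starting with
  $(C,F)$ and $(C',F')$, such that every subpolyhedron of $C$ has
  trivial trace on some $C_n$, and likewise for $C'$. Put
  $N_n=F\cup(C-C_n)$, so that $C=N_n\cup C_n$ and $N_n\cap C_n=F_n$.
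  Define $N'_n$ similarly. Choose a PL homeomorphism $\psi_0\colon F\to
  F'$. The product structures extend it successively to PL
  homeomorphisms $\psi_n\colon N_n\to N'_n$, which map $F_n$ onto $F'_n$
  and $C_{n-1}^b-C_n^b$ onto $C_{n-1}'^b-C_n'^b$.

  Let $L_n$ be the sublattice of those $A\in\Lp(C)$ whose trace on $C_n$
  is trivial, and define $L'_n$ likewise. For $A\in L_n$ let
  $\varphi_n(A)$ be the union of $\psi_n(A\cap N_n)$ and of the trivial
  subpolyhedron of $C'_n$ corresponding to $A\cap C_n$. These two pieces
  have the same trace on $F'_n$, namely $\emptyset$, $\partial F'_n$ or
  $F'_n$. So $\varphi_n$ is an isomorphism $L_n\to L'_n$, whose inverse
  is defined in the same way. We have $L_n\subseteq L_{n+1}$, and
  $\varphi_{n+1}$ extends $\varphi_n$. The union of the $\varphi_n$ is
  an isomorphism $\Lp(C)\to\Lp(C')$, and Lemma~\ref{le:iso} concludes.
\end{proof}

\begin{corollary}\label{co:four}
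  In dimension $4$, the pre-balls are exactly the Schoenflies balls and
  the pre-spheres are exactly the invertible manifolds. Every
  contractible PL $5$-manifold with invertible boundary is a pre-ball.
\end{corollary}

\begin{proof}
  Schoenflies balls, and the $5$-manifolds of the statement, underlie
  plugs. So they are pre-balls.

  Conversely let $h\colon\Delta^4\to B$ be pre-linear. Take a
  triangulation $T$ of $B$, and a triangulation $K$ of $\Delta^4$ in
  which every $h^{-1}(\tau)$, $\tau\in T$, is a subcomplex. Let
  $\sigma\in K$. By Corollary~\ref{co:low}, $h(\sigma)$ is a PL ball if
  $\dim\sigma\leq3$. If $\dim\sigma=4$ it is a PL manifold bounded by a
  PL sphere and contained in a simplex of $T$, hence a Schoenflies ball.
  By {\bf T1}, $B$ is therefore obtained from $\Delta^4$ by replacing
  the $4$-simplices of $K$ with Schoenflies balls. Using their collars
  we get $B\cong\Delta^4\#\Sigma$, where $\Sigma$ is a connected sum of
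  invertible manifolds. So $\Sigma$ is invertible and $B$ is a
  Schoenflies ball.

  By Proposition~\ref{pr:cone}, the pre-spheres are exactly the unions
  of two pre-balls glued along their boundaries. In dimension $4$ these
  are the connected sums $\widehat{B_1}\#\widehat{B_2}$ with $B_1$,
  $B_2$ Schoenflies balls, that is, the invertible manifolds.
\end{proof}

\section{Resolution of pre-manifolds}\label{se:res}

\begin{proposition}\label{pr:res}
  For every pre-manifold $A$ there is a pre-linear homeomorphism from
  $A$ onto a PL manifold $E$. If $\partial A$ is a PL manifold, we can
  require that $\partial E=\partial A$ and that the homeomorphism is the
  identity there.
\end{proposition}

\begin{proof}
  Let $d=\dim A$, let $T$ be a triangulation of $A$ and $\partial T$ the
  induced triangulation of $\partial A$. We view simplices as non-empty
  sets of vertices. The link of a simplex is an iterated link of
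  vertices. So by Lemma~\ref{le:link}, $\Lk(\sigma,T)$ is a pre-ball
  with boundary $\Lk(\sigma,\partial T)$ if $\sigma\in\partial T$, and a
  pre-sphere otherwise. The dual cells $D(\sigma,T)$ and
  $D(\sigma,\partial T)$ are cones over copies of these links, hence are
  pre-balls.

  Take a new vertex $*$ and let
  $J=T\cup\{\sigma\cup\{*\}\mid\sigma\in\partial T\}$. Put
  $D_\sigma=D(\sigma,T)$ for $\sigma\in T$, and
  $D_{\sigma\cup\{*\}}=D(\sigma,\partial T)$ for $\sigma\in\partial T$.
  Then $(D_\sigma)_{\sigma\in J}$ is a pre-cell decomposition of $A$,
  with
  \[
    \dim D_\sigma=d+1-|\sigma|\qquad\text{and}\qquad
    D_\tau\subseteq D_\sigma\iff\sigma\subseteq\tau.
  \]
  By decreasing induction on $|\sigma|$ we construct pre-balls
  $E_\sigma$ which are PL manifolds. Each one is attached to the earlier
  ones along its boundary, which is to be
  $S_\sigma=\bigcup_{\tau\supsetneq\sigma}E_\tau$.

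  We first compute links. Let $x$ be an algebraic point of $\Int E_\rho$
  and $m=\dim E_\rho$. Then $\Lk(x,E_\rho)$ is a PL $(m-1)$-sphere. For
  each $\tau\subsetneq\rho$ such that $E_\tau$ has been constructed,
  $\Lk(x,E_\tau)$ is a PL ball, bounded by the union of the
  $\Lk(x,E_{\tau'})$ with $\tau\subsetneq\tau'\subseteq\rho$. The joins
  $S^{m-1}\star\Delta(\rho\setminus\tau)$, where $\Delta(\alpha)$ is the
  simplex with vertex set $\alpha$, fit together in the same way. So
  {\bf T1} gives compatible PL homeomorphisms
  \begin{equation}\label{eq:links}
    \Lk(x,E_\tau)\cong S^{m-1}\star\Delta(\rho\setminus\tau).
  \end{equation}

  Suppose that $E_\tau$ is constructed for all $\tau\supsetneq\sigma$.
  By (\ref{eq:links}) the link in $S_\sigma$ of a point of $\Int E_\rho$
  is $S^{m-1}\star\partial\Delta(\rho\setminus\sigma)$, a PL sphere. So
  $S_\sigma$ is a closed PL manifold. By Corollary~\ref{co:cells} we
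  have $S_\sigma\sim\partial D_\sigma$, so it is also a pre-sphere. If
  its dimension is not $4$, it is a PL sphere by {\bf T2} or {\bf T3},
  and we let $E_\sigma=cS_\sigma$. Otherwise it is invertible by
  Corollary~\ref{co:four}. We then let $E_\sigma$ be a contractible PL
  manifold bounded by $S_\sigma$ ({\bf T4}), which is a pre-ball by the
  same corollary.

  Let $E$ be the union of the $E_\sigma$. By (\ref{eq:links}) the link
  in $E$ of a point of $\Int E_\rho$ is the join of $S^{m-1}$ with
  $\partial\Delta(\rho)$ if $*\notin\rho$, and with
  $\partial\Delta(\rho)$ minus one open facet if $*\in\rho$. So $E$ is a
  PL manifold, and $A\sim E$ by Corollary~\ref{co:cells}. If $\partial
  A$ is a PL manifold, the $D_\sigma$ with $*\in\sigma$ are PL balls.
  For those we take $E_\sigma=D_\sigma$ and the identity map.
\end{proof}

We can now recognise pre-spheres and pre-balls in ordinary topological
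terms, by induction on the dimension.

\begin{theorem}\label{th:recog}
  Let $A$ be a pre-manifold of dimension $d$.
  \begin{enumerate}
    \item $A$ is a pre-sphere if and only if it is homeomorphic to $S^d$
      and, when $d=4$, is invertible.
    \item $A$ is a pre-ball if and only if it is homeomorphic to
      $\Delta^d$, its boundary is a pre-sphere and, when $d=4$, it has a
      PL embedding in $S^4$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  For $d\leq4$ this follows from {\bf T2} and
  Corollaries~\ref{co:low} and \ref{co:four}. For $d\geq5$ the
  conditions are clearly necessary. For the converse we can assume, by
  Proposition~\ref{pr:res}, that $A$ is a PL manifold. The first item
  then follows from {\bf T3}. So does the second one if $d\geq6$, by
  applying {\bf T3} to $\partial A$ and then to $A$. If $d=5$ it follows
  from Corollary~\ref{co:four}.
\end{proof}

Together with {\bf T5} this gives the pre-linear Schoenflies theorem.

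\begin{corollary}\label{co:schoen}
  Let $d\geq2$. A pre-manifold of dimension $d$ which is contained in
  $\RR^d$ and bounded by a pre-sphere is a pre-ball.
\end{corollary}

\section{Definability of pre-balls}\label{se:def}

The following notions are definable in $\Lp(P)$, uniformly in $P$. A
subpolyhedron is connected if it is not the union of two disjoint
non-empty ones. It is finite if all its non-empty connected subpolyhedra
are atoms. Two algebraic points lie in the same connected component of
$A\setminus B$ if they lie in a connected subpolyhedron of $A$ disjoint
from $B$. The closure of that component is the least subpolyhedron
containing all its algebraic points. Finally, a sentence about $\Lp(A)$
or $\Lp(\Lk(x,A))$ can be rewritten as a formula in $A$ and $x$
(Lemma~\ref{le:link}).

\begin{lemma}\label{le:code}
  For connected pre-manifolds $A$ of dimension $\geq3$, quantification
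  over finite relations on the algebraic points of $A$ is uniformly
  expressible in $\Lp(A)$.
\end{lemma}

\begin{proof}
  Removing a subpolyhedron of dimension $\leq1$ does not disconnect $A$.
  So, given a partition of a finite set of algebraic points, we can join
  the points of each class by polygonal arcs, one class after the other,
  avoiding the other points and the earlier arcs. This gives a
  subpolyhedron whose connected components induce the partition.

  To a tuple $(F,G,\Gamma_1,\dots,\Gamma_r)$ with $F$, $G$ finite attach
  the set of all $(x_1,\dots,x_r)\in F^r$ for which some $g\in G$ lies
  in the same component of $\Gamma_i$ as $x_i$, for every $i$. This
  finite relation is uniformly definable from the tuple. Every finite
  relation $\rho\subseteq F^r$ arises in this way. Indeed, take $G$
  disjoint from $F$ and in bijection with $\rho$. Let $\Gamma_i$ realise
  the partition of $F\cup G$ in which each $x\in F$ is grouped with the
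  tuples whose $i$-th coordinate is $x$.
\end{proof}

In an infinite set, quantification over finite relations can express
that a given finite structure belongs to a given recursively enumerable
class closed under isomorphism. One asserts the existence of a linearly
ordered finite superset, with relations describing an accepting run of
a Turing machine on a code of the structure. We apply this to the
patterns of triangulations of $\Delta^d$. They are recursively
enumerable, since one can search for isomorphic subdivisions.

\begin{proposition}\label{pr:beta}
  For every $d$ there is a sentence $\beta_d$ such that
  $\Lp(A)\models\beta_d$ if and only if the polyhedron $A$ is a pre-ball
  of dimension $d$.
\end{proposition}

\begin{proof}
  The case $d=0$ is trivial. Assume the result below $d$. We can then
  define the pre-spheres of dimension $<d$, as unions of two pre-balls
  along their boundaries. Hence we can define the pre-manifolds of
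  dimension $\leq d$ and their boundaries.

  Let $\beta_1$ say that $A$ is a connected $1$-manifold with non-empty
  boundary. Let $\beta_2$ say that $A$ is a connected surface, bounded
  by one circle, and disconnected by every circle in its interior. These
  sentences work by the classification of curves and surfaces.

  Let $d\geq3$. Given subpolyhedra $\emptyset=A_{-1}\subseteq
  A_0\subseteq\dots\subseteq A_d=A$, call the connected components of
  $A_i\setminus A_{i-1}$ the strata of level $i$. Say that the chain is
  {\df admissible} if the following hold.
  \begin{description}
    \item[A1] The closure of each stratum $S$ of level $i$ is a union of
      strata, and is a pre-manifold of dimension $i$ with interior $S$.
      It is a pre-ball if $i<d$.
    \item[A2] The closures of the strata, ordered by inclusion, are
      isomorphic to the pattern of a triangulation of $\Delta^d$, with
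      levels corresponding to dimensions.
  \end{description}
  Condition {\bf A1} is first-order by the induction hypothesis. The
  ordered set in {\bf A2} can be represented on a finite set meeting
  each stratum once. So {\bf A2} is first-order by Lemma~\ref{le:code},
  provided that $A$ is a connected pre-manifold of dimension $d$. Let
  $\beta_d$ say:
  \begin{quote}
    $A$ is a connected pre-manifold of dimension $d$, and for every $Z$
    with $A-Z=A$ there is an admissible chain with $Z\subseteq A_{d-1}$.
  \end{quote}
  The simplex $\Delta^d$ satisfies $\beta_d$: take the skeleta of a
  triangulation in which $Z$ is a subcomplex. Hence so does every
  pre-ball of dimension $d$, since its lattice is isomorphic to
  $\Lp(\Delta^d)$.

  Conversely assume $\beta_d$, and apply it to the $(d-1)$-skeleton $Z$
  of a triangulation of $A$. A stratum $S$ of level $d$ is connected and
  misses $Z$, so $\overline S$ is contained in a $d$-simplex. The
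  boundary of $\overline S$ has a pre-cell decomposition with the
  pattern of $\partial\Delta^d$, so it is a pre-sphere by
  Corollary~\ref{co:cells}. By Corollary~\ref{co:schoen}, $\overline S$
  is a pre-ball. Thus the closures of all the strata form a pre-cell
  decomposition of $A$, and $A\sim\Delta^d$ by {\bf A2} and
  Corollary~\ref{co:cells}.
\end{proof}

\section{Classification of polyhedra}\label{se:class}

\begin{theorem}\label{th:formula}
  Let $K$ be a triangulation of a polyhedron $P$, and $P_1,\dots,P_r$
  subcomplexes. There is a formula $\theta(y_1,\dots,y_r)$ such that,
  for every polyhedron $Q$ and $Q_1,\dots,Q_r\in\Lp(Q)$, the following
  are equivalent.
  \begin{enumerate}
    \item $\Lp(Q)\models\theta(Q_1,\dots,Q_r)$.
    \item $Q$ has a pre-cell decomposition $(A_\sigma)_{\sigma\in K}$
      with the pattern of $K$, such that $Q_i=\bigcup_{\sigma\subseteq
      P_i}A_\sigma$ for every $i$.
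    \item Some pre-linear homeomorphism $P\to Q$ maps each $P_i$ onto
      $Q_i$.
    \item $(\Lp(P),P_1,\dots,P_r)\equiv(\Lp(Q),Q_1,\dots,Q_r)$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The second condition involves a fixed finite number of cells, of
  prescribed dimensions. By Proposition~\ref{pr:beta} it is expressed by
  a formula $\theta$. It implies the third condition by
  Corollary~\ref{co:cells}, and the third implies the fourth. The fourth
  implies the first because $\Lp(P)\models\theta(P_1,\dots,P_r)$.
\end{proof}

In particular every type realised in $\Lp(P)$ is isolated, so $\Lp(P)$
is the prime model of its theory. It remains to compare $\sim$ with
$\cong$.

\begin{theorem}\label{th:compare}
  Let $P$, $Q$ be polyhedra.
  \begin{enumerate}
    \item Assume that $\dim P\leq3$, or that the Schoenflies conjecture
      holds. For every pre-linear $h\colon P\to Q$ and all
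      $P_1,\dots,P_r\in\Lp(P)$, some PL homeomorphism $P\to Q$ maps each
      $P_i$ onto $h(P_i)$.
    \item If $\dim P=4$, then $P\sim Q$ if and only if $Q$ is obtained,
      up to PL homeomorphism, by replacing the $4$-simplices of a
      triangulation of $P$ with Schoenflies balls. If $P$ is a closed
      connected PL $4$-manifold, this means that $Q\cong P\#\Sigma$ with
      $\Sigma$ invertible.
    \item If $P$ and $Q$ are closed PL manifolds of dimension $\geq5$,
      then $P\sim Q$ if and only if $P\cong Q$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (1) Assume the conjecture. Then pre-balls and pre-spheres of every
  dimension $d$ are PL balls and PL spheres. For $d\leq4$ this follows
  from Corollaries~\ref{co:low} and \ref{co:four}. For $d\geq5$, by
  induction they are PL manifolds, bounded by a PL sphere in the case of
  a pre-ball, and {\bf T3} applies. So under either hypothesis, $h$ maps
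  the simplices of any triangulation of $P$ onto PL balls. Take one in
  which the $P_i$ are subcomplexes, and use Corollary~\ref{co:cells}.

  (2) By Corollaries~\ref{co:low} and \ref{co:four}, the cells of a
  pre-cell decomposition are PL balls in dimension $\leq3$ and
  Schoenflies balls in dimension $4$. This gives the first statement, by
  Corollary~\ref{co:cells}. In a manifold, replacing a $4$-simplex with
  a Schoenflies ball $B$ is a connected sum with $\widehat B$, because
  $B$ has a collar. The second statement follows.

  (3) Let $h\colon P\to Q$ be pre-linear and $K$ a triangulation of $P$.
  Start with $P\sqcup Q$. For each $\sigma\in K$, by increasing
  dimension, attach the cone $W_\sigma$ over
  \[
    \sigma\cup h(\sigma)\cup\bigcup_{\tau\subsetneq\sigma}W_\tau.
  \]
  By induction this base has a pre-cell decomposition with the pattern
  of $\partial(\sigma\times I)$. So it is a pre-sphere, and $W_\sigma$
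  is a pre-ball. The resulting polyhedron $W$ has a pre-cell
  decomposition with the pattern of $K\times I$. By
  Corollary~\ref{co:cells} there is a pre-linear homeomorphism $W\to
  P\times I$ which maps $P$ and $Q$ onto the two ends. Hence $W$ is a
  pre-manifold with boundary $P\sqcup Q$. Proposition~\ref{pr:res}
  replaces it with a homeomorphic PL manifold without changing the
  boundary, and {\bf T6} gives $P\cong Q$. The converse is obvious.
\end{proof}

\section{Applications to lattices of real semi-algebraic sets}
\label{se:appli}

Let $R$ be a real closed field. It contains $k$, and we write $P(R)$ for
the extension to $R$ of a polyhedron $P$. Over $R$, ``compact'' means
closed and bounded, and ``connected'' means semi-algebraically
connected. Every compact semi-algebraic set is semi-algebraically
homeomorphic to some $P(R)$, compatibly with finitely many given closed
subsets \cite[Section~9.2]{BCR}. The next result is essentially due to
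Astier \cite{Ast}. We include the short proof.

\begin{proposition}\label{pr:astier}
  Let $X$ be semi-algebraically homeomorphic to $P(R)$. Match a tuple
  $(A_i)$ of $L(X)$ with a tuple $(P_i)$ of $\Lp(P)$ when some
  semi-algebraic homeomorphism $g\colon X\to P(R)$ maps each $A_i$ onto
  $P_i(R)$. This is a back-and-forth system between $L(X)$ and $\Lp(P)$.
\end{proposition}

\begin{proof}
  A new subpolyhedron is matched with its preimage under $g$. Now let
  $A\in L(X)$, and let $K$ be a triangulation of $P$ in which the $P_i$
  are subcomplexes. By the Normal Triangulation Theorem \cite{Bar},
  there are a subdivision $K'$ of $K$ over $R$ and a semi-algebraic
  homeomorphism of $P(R)$ which preserves each simplex of $K$ and maps
  $g(A)$ onto a subcomplex of $K'$. By Tarski's theorem $K'$ is
  isomorphic to a subdivision over $k$, by a simplicial map preserving
  each simplex of $K$. Composing $g$ with these two maps matches $A$
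  with a subpolyhedron, and keeps the earlier matches.
\end{proof}

A locally closed semi-algebraic set $X$ has a semi-algebraic one-point
compactification $X^+=X\cup\{\infty\}$ \cite[Section~2.5]{BCR}, where
$\infty$ is isolated if $X$ is compact. The lattice $L(X)$ is isomorphic
to the interval above $\{\infty\}$ in $L(X^+)$. Conversely:

\begin{lemma}\label{le:plus}
  For non-empty locally closed $X$, the structure $(L(X^+),\{\infty\})$
  is uniformly interpretable in $L(X)$.
\end{lemma}

\begin{proof}
  The elements of $L(X^+)$ are the sets $A\cup\{\infty\}$ with $A\in
  L(X)$, and the compact $A\in L(X)$. So it suffices to define
  compactness. Consider the following first-order property of $A$: every
  connected $C\subseteq A$ in $L(X)$ with more than one point has at
  least two points $x$ such that $C\setminus\{x\}$ is connected.

  It holds if $A$ is compact. Indeed a triangulation of $C$ has a
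  maximal simplex of dimension $\geq2$, or is a graph with a cycle, or
  is a tree with at least two leaves. If $A$ is not compact, curve
  selection at $\infty$ gives a half-open arc $C\subseteq A$ which is
  closed in $X$. This arc has only one such point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A}]
  The empty set is characterised by $0=1$, so we assume that $X$ and $Y$
  are non-empty. Triangulate $(X^+,\infty)$ and $(Y^+,\infty)$ by
  polyhedra with a distinguished vertex, $(P,p)$ and $(Q,q)$. Let
  $\theta$ be the formula given by Theorem~\ref{th:formula} for
  $(P,\{p\})$. Let $\theta_X$ be the conjunction of $0\neq1$ and of the
  translation of $\theta(\{\infty\})$ through Lemma~\ref{le:plus}. By
  Proposition~\ref{pr:astier} and Theorem~\ref{th:formula},
  \begin{equation}\label{eq:final}
    L(Y)\models\theta_X\iff
    \text{some pre-linear homeomorphism $P\to Q$ maps $p$ to $q$.}
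  \end{equation}
  In particular $L(X)\models\theta_X$, so (3)$\Rightarrow$(2)$\Rightarrow$(1).
  If (1) holds then $(\Lp(P),\{p\})$ and $(\Lp(Q),\{q\})$ are
  isomorphic. By Proposition~\ref{pr:astier}, $(L(X^+),\{\infty\})$ and
  $(L(Y^+),\{\infty\})$ are then back-and-forth equivalent. So are the
  intervals above $\{\infty\}$, which gives (3).

  For countable fields (3) means that $L(X)$ and $L(Y)$ are isomorphic.
  An isomorphism restricts to a bijection of the atoms, that is, to a
  bijection $X\to Y$. This bijection preserves the closed semi-algebraic
  subsets in both directions, so it is a pre-algebraic homeomorphism.
  The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:B} and \ref{th:C}]
  If $L(X)\equiv L(Y)$, then (\ref{eq:final}) gives a pre-linear
  homeomorphism $(P,p)\to(Q,q)$. Removing $p$ and $q$ we get the first
  item of Theorem~\ref{th:B}. If $\dim X\leq3$, or if the Schoenflies
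  conjecture holds, the homeomorphism can be taken PL by
  Theorem~\ref{th:compare}(1). Then $X$ and $Y$ are semi-algebraically
  homeomorphic. This proves the case $\dim X\leq3$ of
  Theorem~\ref{th:B}, and (1)$\Rightarrow$(2) in Theorem~\ref{th:C}.

  When $X$ and $Y$ are compact the points at infinity can be dropped,
  and $L(X)\equiv L(Y)$ if and only if their triangulations are
  pre-linearly homeomorphic. The remaining assertions of
  Theorem~\ref{th:B} then follow from Theorem~\ref{th:compare}(2) and
  (3).

  In Theorem~\ref{th:C}, (2)$\Rightarrow$(3) is trivial. Assume (3) and
  let $B$ be a Schoenflies ball. By Corollary~\ref{co:four} and
  Proposition~\ref{pr:astier} we have $L(B)\equiv L([0,1]^4)$. So $B$ is
  semi-algebraically homeomorphic to $[0,1]^4$. Compact polyhedra which
  are semi-algebraically homeomorphic are PL homeomorphic \cite{SY}.
  Hence $B$ is a PL ball, which proves (1).
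\end{proof}

\begin{example}\label{ex:exotic}
  By \cite{FS} there are infinitely many smooth manifolds homeomorphic
  to the K3 surface, with pairwise different numbers of Seiberg--Witten
  basic classes. A connected sum with a homotopy sphere does not change
  these invariants \cite{KMT}. Triangulating these manifolds and
  applying Theorem~\ref{th:B}, we get infinitely many homeomorphic
  compact semi-algebraic sets of dimension $4$ whose lattices have
  pairwise distinct theories. In each dimension $n\geq5$, the exotic PL
  tori \cite{KS} are likewise separated from the standard torus by a
  single sentence.
\end{example}

\begin{thebibliography}{99}\small

\bibitem{Ast} V.~Astier, Elementary equivalence of lattices of open sets
definable in o-minimal expansions of real closed fields, {\it Fund.
Math.} 220 (2013).

\bibitem{Bar} E.~Baro, Normal triangulations in o-minimal structures,
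{\it J. Symbolic Logic} 75 (2010).

\bibitem{BCR} J.~Bochnak, M.~Coste, M.-F.~Roy, {\it Real Algebraic
Geometry}, Springer, 1998.

\bibitem{Br60} M.~Brown, A proof of the generalized Schoenflies theorem,
{\it Bull. Amer. Math. Soc.} 66 (1960).

\bibitem{Br62} M.~Brown, Locally flat imbeddings of topological
manifolds, {\it Ann. of Math.} 75 (1962).

\bibitem{Cha} T.~A.~Chapman, Topological invariance of Whitehead
torsion, {\it Amer. J. Math.} 96 (1974).

\bibitem{Coh} M.~M.~Cohen, Homeomorphisms between homotopy manifolds and
their resolutions, {\it Invent. Math.} 10 (1970).

\bibitem{Dar} L.~Darni\`ere, Model completion of scaled lattices and
co-Heyting algebras of $p$-adic semi-algebraic sets, arXiv preprint,
2018.

\bibitem{DT} L.~Darni\`ere, M.~Tressl, Defining integer valued functions
in rings of continuous definable functions over a topological field,
arXiv:1810.12562.

\bibitem{FS} R.~Fintushel, R.~Stern, Knots, links, and 4-manifolds, {\it
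Invent. Math.} 134 (1998).

\bibitem{Grz} A.~Grzegorczyk, Undecidability of some topological
theories, {\it Fund. Math.} 38 (1951).

\bibitem{HM} M.~Hirsch, B.~Mazur, {\it Smoothings of Piecewise Linear
Manifolds}, Princeton, 1974.

\bibitem{KM} M.~Kervaire, J.~Milnor, Groups of homotopy spheres I, {\it
Ann. of Math.} 77 (1963).

\bibitem{KKN} S.-h.~Kim, T.~Koberda, J.~de la Nuez Gonz\'alez, First
order rigidity of homeomorphism groups of manifolds, arXiv preprint,
2023.

\bibitem{Kir} R.~Kirby (ed.), Problems in low-dimensional topology, in
{\it Geometric Topology}, Amer. Math. Soc., 1997.

\bibitem{KS} R.~Kirby, L.~Siebenmann, {\it Foundational Essays on
Topological Manifolds, Smoothings, and Triangulations}, Princeton, 1977.

\bibitem{KMT} D.~Kotschick, J.~Morgan, C.~Taubes, Four-manifolds without
symplectic structures but with nontrivial Seiberg--Witten invariants,
{\it Math. Res. Lett.} 2 (1995).

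\bibitem{Maz} B.~Mazur, On embeddings of spheres, {\it Bull. Amer. Math.
Soc.} 65 (1959).

\bibitem{Moi} E.~Moise, {\it Geometric Topology in Dimensions 2 and 3},
Springer, 1977.

\bibitem{PS} I.~Pratt-Hartmann, D.~Schoop, Elementary polyhedral
mereotopology, {\it J. Philos. Logic} 31 (2002).

\bibitem{RS} C.~Rourke, B.~Sanderson, {\it Introduction to
Piecewise-Linear Topology}, Springer, 1972.

\bibitem{SY} M.~Shiota, M.~Yokoi, Triangulations of subanalytic sets and
locally subanalytic manifolds, {\it Trans. Amer. Math. Soc.} 286 (1984).

\bibitem{Sma} S.~Smale, On the structure of manifolds, {\it Amer. J.
Math.} 84 (1962).

\bibitem{Tre} M.~Tressl, On the strength of some topological lattices,
{\it Contemp. Math.} 697 (2017).

\end{thebibliography}

\end{document}
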